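\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\ve{\varepsilon}
\def\E{\mathbf E}
\def\Prob{\mathbf P}
\def\Z{\mathbb Z}
\def\kk{\mathsf k}
\def\supp{\operatorname{supp}}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}

\title{Scaled entropy of random walk filtrations\\ for arbitrary finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotics of the $\ve$-entropy of the iterated Kantorovich
metrics for the filtration of pasts of a random walk over the orbits of a
Bernoulli action, or of any free ergodic action of positive finite entropy, of
an arbitrary infinite finitely generated group. It is the product of the
entropy of the action, the period of the walk, and the least number of group
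elements that carry all but $\ve$ of the distribution of the walk (Theorem~1).
This solves a problem of Vershik and Gorbulsky, who found the order of growth
for nilpotent groups and left even the solvable case open. For virtually
nilpotent groups we obtain the value of the scaled entropy (Theorem~2). For
symmetric finitely supported walks, these turn out to be the only groups for
which the order of growth does not depend on $\ve$ (Theorem~3). In Theorem~1 the
step distribution is only required to have finite entropy, or a second
logarithmic moment if the group is virtually cyclic; neither exponent can be
lowered (Theorem~4).
\end{abstract}

\tableofcontents

\section{Introduction: filtrations of pasts; random walks; the scaling problem}

A {\it filtration} $\Xi=\{\xi_n\}_{n\ge0}$ is a decreasing sequence of
measurable partitions, or of $\sigma$-fields, of a Lebesgue space. Two
filtrations are {\it isomorphic} if a single measure-preserving bijection carries
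each term of the first to the corresponding term of the second. Every
stationary process has a {\it filtration of pasts}, whose $n$th term is
generated by the values at times $\le -n$. Filtrations isomorphic to those of
sequences of independent variables are called {\it standard}.

Vershik \cite{V0,V1} discovered that a filtration with trivial intersection
need not be standard even if all its finite fragments are those of a standard
one. His criterion attaches to a metric $\rho$ a sequence of {\it iterated
semimetrics} $\rho_n$ and asks whether they collapse. When they do not, the
growth of their $\ve$-entropy $H_\ve(\rho_n)$ gives a quantitative invariant,
the {\it scaled entropy} \cite{V4,VG}. Surveys of the subject are
\cite{V17,VVZ}.

The principal stationary examples come from a group $G$ acting on a probability
space, a point of which is moved by independent random elements of $G$ with a
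common distribution $\mu$. For the simple walk on $\Z$ and a Bernoulli action,
nonstandardness was proved by Heicklen and Hoffman \cite{HH}. Heicklen, Hoffman,
and Rudolph \cite{HHR} showed that for this walk the filtration determines the
entropy of the action; see also Ball \cite{Ba}. For simple walks and Bernoulli
actions, the scaling $(n\log(1/\ve))^{d/2}$ was obtained by Gorbulsky \cite{Go}
for $\Z^d$. It was stated, with an outline of the proof, by Vershik and
Gorbulsky \cite[Theorem~6]{VG} for nilpotent groups of weighted rank $d$. Their
argument depends on the central limit theorem. In \cite[Sec.~4.2]{VG} they pose
the problem of finding the scaling and the scaled entropy for an arbitrary
finitely generated group, and they single out solvable groups as an open case.
We know of no later progress on this problem.

Here we solve it. Let $N_n(\ve)$ be the least cardinality of a subset of $G$
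that contains the position of the walk at time $n$ with probability at least
$1-\ve$. Let $p$ be the period of the walk and $h$ the entropy of the action.
Then, for sufficiently fine metrics of diameter one,
$$
H_\ve(\rho_n)\approx p\,h\,N_n(\ve),
$$
{\it up to an arbitrarily small relative error in $h$ and in $\ve$}. Thus the
freedom to rearrange the tree of preimages, which is built into the iterated
metric, saves asymptotically no information. The walk need not be symmetric or
finitely supported, and the action need not be Bernoulli.

The difficulty lies in the lower bound. Since \cite{V0,V1}, such bounds have
been obtained by comparing the information needed to specify an automorphism of
a tree with the entropy of the labels of its leaves. For a random walk the tree
of preimages has far more vertices than independent labels. We therefore make
the comparison on a thin random subtree, the trace of a {\it branching random
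walk}. Its branching is fast enough for the automorphism to be described with a
bounded amount of information per leaf, and slow enough for the leaves to spread
over the group. No limit theorem is involved.

Section~2 contains the definitions, Section~3 the results, and Section~4 the
proofs.

\section{Iterated metrics and scaled entropy: definitions}

\subsection{The filtration of a random walk}

Throughout, $G$ is an infinite finitely generated group and $\mu$ is a
probability measure whose support generates $G$ as a semigroup. Logarithms are
natural, and $H$ denotes the Shannon entropy. We write $\mu_n=\mu^{*n}$ and
$$
N_n(\ve)=\min\{|A|:\ \mu_n(A)\ge1-\ve\},\qquad \theta_n=\sum_g\mu_n(g)^2 .
$$
Since $\mu_{n+1}$ is an average of translates of $\mu_n$, the sequence
$N_n(\ve)$ is nondecreasing and $\theta_n$ is nonincreasing.

The {\it period} is $p=\gcd\{n\ge1:\mu_n(e)>0\}$. There is a homomorphism
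$G\to\Z/p\Z$ equal to $1$ on $\supp\mu$. Each element of its kernel $G_0$
belongs to $\supp\mu_{jp}$ for all large $j$. We fix $L\ge1$ with $\mu_L(e)>0$.

Let $G$ act ergodically by measure-preserving transformations of a Lebesgue
space $(Y,\nu)$. Put $X=Y\times G^{\mathbb N}$, $m=\nu\times\mu^{\mathbb N}$, and
$$
T(y,s_1,s_2,\dots)=(s_1^{-1}y,s_2,\dots),\qquad
s\cdot(y,s_1,\dots)=(sy,s,s_1,\dots).
$$
The map $T$ preserves $m$, and the preimage $s\cdot x$ of $x$ has conditional
measure $\mu(s)$. The {\it filtration of the walk} consists of the partitions
$\xi_n$ into the fibers of $T^n$. For a free action it is the filtration of
pasts of the stationary Markov chain $y\mapsto sy$.

\subsection{Iterated semimetrics and their entropy}

\begin{definition}
A semimetric on $(X,m)$ is {\em admissible} if it is bounded, measurable, and
separable on a set of full measure.
\end{definition}

This includes the compact semimetrics used in \cite{VG}. After identifying
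$X/\xi_n$ with $X$ by means of $T^n$, the iterated semimetrics are given by
\begin{equation}\label{iter}
\rho_0=\rho,\qquad
\rho_n(x,x')=\min_\Pi\sum_{s,s'}\Pi(s,s')\,\rho_{n-1}(s\cdot x,s'\cdot x'),
\end{equation}
where $\Pi$ runs over the couplings of $\mu$ with itself. These form a compact
set, and a minimizer can be chosen measurably in $(x,x')$. The {\it standardness
criterion} is the condition that $\iint\rho_n\,dm\,dm\to0$ for all admissible
$\rho$.

\begin{definition}[\cite{VG}]
Let $\kk_{\rho_n}$ be the Kantorovich distance, i.e., the infimum of the mean of
$\rho_n$ over all couplings of two measures. The {\em $\ve$-entropy} of $\rho_n$
is
$$
H_\ve(\rho_n)=\inf\{H(\lambda):\ \lambda\mbox{ is discrete},\
\kk_{\rho_n}(\lambda,m)<\ve\}.
$$
The {\em scaled entropy} with a scaling function $c(\ve,n)$ is defined by
$$
h_c(\Xi,\rho)=\limsup_{\ve\to0}\limsup_{n\to\infty}
\frac{H_\ve(\rho_n)}{c(\ve,n)},\qquad h_c(\Xi)=\sup_\rho h_c(\Xi,\rho),
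$$
the supremum being over all admissible semimetrics.
\end{definition}

The number $h_c(\Xi)$ is an isomorphism invariant. Note that
$H_\ve((a\rho)_n)=H_{\ve/a}(\rho_n)$ for $a>0$. None of our estimates is
affected by removing a null set from $X$.

\subsection{The entropy of the action}

We assume from now on that one of the following holds:
\begin{itemize}
\item the action is Bernoulli, and $h\in(0,\infty]$ is the entropy of its base;
\item the action is free and ergodic, and $h\in[0,\infty]$ is its {\it Rokhlin
entropy}, the infimum of the entropies of countable generating partitions.
\end{itemize}
For amenable groups, $h$ is the Kolmogorov--Sinai entropy in both cases
\cite{ST}. We regard partitions as functions and use only two properties of $h$.

\smallskip
(A) If $h''>h$, there is a countable generating partition $\gamma$ of $Y$ with
$H(\gamma)\le h''$.

(B) If $h_1<h$, there is a finite partition $\gamma$ of $Y$ with
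$H(\gamma)>h_1$ such that the variables $\gamma(gy)$, $g\in G$, are independent.

\smallskip
Both are evident for Bernoulli actions. In the second case (A) is the
definition, and (B) follows from Seward's theorem \cite{Se}: a free ergodic
action of a countably infinite group with positive Rokhlin entropy $h$ factors
onto every Bernoulli action whose base has entropy at most $h$.

\section{The scaled entropy of random walks over the orbits of arbitrary groups}

\subsection{The general formula}

We impose the following condition on the step distribution:
\begin{equation}\label{M}
\sum_g\mu(g)\,|\log\mu(g)|^\beta<\infty,\qquad
\beta=\begin{cases}2&\mbox{if $G$ is virtually cyclic},\\
1&\mbox{otherwise}.\end{cases}
\end{equation}
It holds for every finitely supported measure.

\begin{theorem}\label{main}
Assume \eqref{M}.

{\rm (a)} For every admissible semimetric $\rho\le1$ and all $0<\ve'<\ve<1$,
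$$
\limsup_{n\to\infty}\frac{H_\ve(\rho_n)}{N_n(\ve')}\le p\,h .
$$

{\rm (b)} Let $0<h'<h$. For every admissible metric $\rho$ there is $c>0$ such
that
$$
\liminf_{n\to\infty}\frac{H_{c\ve}(\rho_n)}{N_n(\ve)}\ge p\,h'
\qquad\mbox{for all }\ve\in(0,1).
$$
Moreover, for any prescribed $c\in(0,1)$ this inequality holds with a suitable
admissible metric $\rho\le1$.
\end{theorem}

In particular, the filtration is nonstandard whenever $h>0$. The theorem also
shows that the function $phN_n(\ve)$ is an invariant, up to an arbitrarily small
change of $\ve$. Indeed, suppose that two such filtrations are isomorphic, mark
the data of the second by a tilde, and apply (b) to the first and (a) to the
second. We obtain
$$
\limsup_{n\to\infty}\frac{p\,h\,N_n(\ve)}{\tilde N_n(\ve')}\le\tilde p\,\tilde h
\qquad(0<\ve'<\ve<1).
$$

\subsection{Nilpotent groups: the value of the scaled entropy}

For a nilpotent group, the weighted rank of \cite{VG} is the degree of
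polynomial growth. The next theorem therefore contains Theorems~5 and~6 of that
paper.

\begin{theorem}\label{nil}
Let $G$ be virtually nilpotent, with growth of degree $d$, and let $\mu$ be
symmetric and finitely supported. Put $c(\ve,n)=(n\log(1/\ve))^{d/2}$. Then
$$
v(\mu)=p\,\limsup_{\ve\to0}\limsup_{n\to\infty}\frac{N_n(\ve)}{c(\ve,n)}
$$
is positive and finite, and for every admissible metric $\rho$,
$$
h_c(\Xi)=h_c(\Xi,\rho)=v(\mu)\,h .
$$
If $G=\Z^d$, then $v(\mu)=2^{d/2}\omega_d\sqrt{\det\Sigma}$, where $\omega_d$ is
the volume of the unit ball and $\Sigma$ is the covariance matrix of $\mu$.
\end{theorem}

So for a fixed walk on such a group the filtration determines the entropy of
the action, which extends the theorem of \cite{HHR}. Bernoulli actions of equal
entropy of an infinite amenable group are isomorphic \cite{OW}. Hence {\it for
Bernoulli actions and a fixed walk as in Theorem~\ref{nil}, the scaled entropy
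is a complete invariant of the filtration}.

\subsection{Solvable and other groups: dependence of the scaling on $\ve$}

We write $a_n\asymp b_n$ if the ratio is bounded away from $0$ and $\infty$ for
large $n$. The bounds may depend on $\ve$ and $\rho$.

\begin{theorem}\label{other}
Assume \eqref{M} and $0<h<\infty$, and let $\rho$ be an admissible metric.

{\rm (a)} For all small $\ve$, the sequence $\frac1n\log H_\ve(\rho_n)$ converges
to the asymptotic entropy $\lim\frac1nH(\mu_n)$ of the walk.

{\rm (b)} If $\mu$ is finitely supported, then
$\log H_\ve(\rho_n)\asymp H(\mu_n)$ for all small $\ve$.

{\rm (c)} If $\mu$ is symmetric and finitely supported, the following are
equivalent:

\quad{\rm 1)} $G$ is virtually nilpotent;

\quad{\rm 2)} there is a sequence $c_n$ with $H_\ve(\rho_n)\asymp c_n$ for all
small $\ve$;

\quad{\rm 3)} there is a function $c(\ve,n)$ such that every admissible metric
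$\rho'$ satisfies $H_\ve(\rho'_n)\asymp c(\ve,n)$ for all small $\ve$.
\end{theorem}

By (a) and the entropy criterion \cite{KV}, the scaling is exponential exactly
when the Poisson boundary of the walk is nontrivial. For the simple walk on the
free group of rank $s\ge2$ the exponent is $\frac{s-1}{s}\log(2s-1)$, which is
smaller than the exponent $\log 2s$ of the tree of preimages.

Brieussel and Zheng \cite{BZ} constructed, for each $a\in[1/2,1]$, a solvable
group with a symmetric finitely supported measure such that $H(\mu_n)\asymp n^a$.
By (b), solvable groups thus produce a continuum of different scalings, with
$\log H_\ve(\rho_n)\asymp n^a$.

Part (c) explains the form of Theorem~\ref{main}: outside the virtually
nilpotent class, no single scaling function describes all metrics up to bounded
factors. For automorphisms, specially constructed examples of such a dependence
on $\ve$ were given by Veprev \cite{Ve}. A different entropic characterization
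of polynomial growth is studied in \cite{Bl}.

\subsection{The moment condition and standard filtrations}

The case $d=1$ of the next theorem shows that the exponent $2$ in \eqref{M}
cannot be lowered. The case $d=2$ shows the same for the exponent~$1$.

\begin{theorem}\label{sharp}
Let $G$ have polynomial growth of degree $d\ge1$, and consider its Bernoulli
action with base $(1/2,1/2)$. There is a symmetric generating measure $\mu$ with
$\sum\mu(g)|\log\mu(g)|^\beta<\infty$ for all $0<\beta<2/d$ whose filtration
satisfies the standardness criterion. In particular, $H_\ve(\rho_n)=0$ for every
admissible $\rho$, every $\ve>0$, and all large $n$.
\end{theorem}

Two questions are not settled here. For $h=0$ we have only an upper bound. For
groups of superpolynomial growth, a small change of $\ve$ may absorb the factor
$h$, and we do not know whether the filtration determines $h$ itself.

\section{Estimates and proofs}

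The letter $C$ denotes positive constants that may change from line to line.

\subsection{Preliminary lemmas}

\begin{lemma}\label{approx}
Let $\delta>0$.

{\rm 1)} Let $\rho$ be an admissible semimetric, and let $\alpha_j$ be an
increasing sequence of countable partitions that generates the $\sigma$-field of
$X$. There are $j$ and a set $E$ with $m(E^c)\le\delta$ such that
$\rho(x,x')\le\delta$ whenever $x,x'\in E$ and $\alpha_j(x)=\alpha_j(x')$.

{\rm 2)} Let $\rho$ be an admissible metric and $\alpha$ a finite partition.
There are $c_0>0$ and a set $E$ with $m(E^c)\le\delta$ such that
$\rho(x,x')\ge c_0$ whenever $x,x'\in E$ and $\alpha(x)\ne\alpha(x')$.
\end{lemma}

\begin{proof}
1) By separability, finitely many disjoint measurable sets of diameter at most
$\delta$ cover $X$ up to measure $\delta/2$. Outside a further set of measure
$\delta/2$, the index of the set containing $x$ is a function of $\alpha_j(x)$,
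provided that $j$ is large.

2) The measure $m$ is Radon for an admissible metric, and the Borel sets are
dense among the measurable ones \cite[Sec.~2.1]{VVZ}. Take for $E$ a union of
large compact subsets of the cells of $\alpha$.
\end{proof}

Write $\mu_L=a\delta_e+(1-a)\mu'$ with $0<a<1$. Then $\mu_{jL}$ is a binomial
mixture of the convolution powers of $\mu'$. The binomial laws with $j$ and
$j+1$ trials are asymptotically equal in variation, which gives the familiar
zero--two law
\begin{equation}\label{02}
\|\mu_{n+L}-\mu_n\|_1\to0 .
\end{equation}
Let $\mathcal Pf(x)=\sum_s\mu(s)f(s\cdot x)$. This operator preserves integrals.

\begin{lemma}\label{equi}
For every measurable $B\subset X$ we have
$\int(\mathcal P^k1_B-L\,m(B))_+\,dm\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
It suffices to show that $\sum_{0\le j<L}\mathcal P^{k+j}f\to L\int f$ in $L^1$
for all $f\in L^1$. We may assume that $f$ is bounded and depends on $y$ and
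finitely many $s_i$. After applying a power of $\mathcal P$, it depends on $y$
alone. On $L^2(Y)$ the operator $\mathcal P$ is a contraction, and by strict
convexity and ergodicity its fixed vectors are constant. Hence the functions
$\varphi-\mathcal P\varphi$ are dense among the functions of mean zero. For
these functions the sum equals $(\mathcal P^k-\mathcal P^{k+L})\varphi$, which
tends to zero by \eqref{02}.
\end{proof}

As is usual in rate distortion theory, we replace the constraint on $\ve$ by a
Lagrange multiplier. For $\tau>0$ put
$$
\Psi_n(\tau)=\sum_g\min(\mu_n(g),\tau)=\min_A\bigl(\mu_n(A^c)+\tau|A|\bigr).
$$
The minimum is attained at $A=\{\mu_n>\tau\}$. Jensen's inequality gives
$\Psi_n\le\Psi_{n+1}$. Together with \eqref{02}, this shows that for each fixed
$k$,
\begin{equation}\label{slow}
\sup_\tau|\Psi_{n+k}(\tau)-\Psi_n(\tau)|\to0 .
\end{equation}

The next lemma plays the role of a F\o lner property. It holds in nonamenable
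groups as well.

\begin{lemma}\label{folner}
For every finite $K\subset G$, uniformly in $\tau>0$ as $n\to\infty$,
$$
\inf_A\Bigl(\mu_n(A^c)+\frac\tau p\,|KA|\Bigr)\le\Psi_n(\tau)+o(1).
$$
\end{lemma}

\begin{proof}
Cover $K$ by $p$ left translates of a finite set $K_0\subset G_0$ containing
$e$, so that $|KA|\le p|K_0A|$. Choose $k$ with $a=\min_{K_0}\mu_k>0$. Fix an
integer $J\ge1$ and put $\tau_j=(1+j/J^2)\tau$ and $A_j=\{\mu_n>\tau_j\}$ for
$0\le j\le J$. For some $j\ge1$ we have $\mu_n(A_{j-1}\setminus A_j)\le1/J$. Let
$t=(\tau_{j-1}+\tau_j)/2$.

For $u\in G$ let $Z_u=\mu_n(s^{-1}u)$, where $s$ has law $\mu_k$. The
nonnegative numbers
$$
\min(\E Z_u,t)-\E\min(Z_u,t)=\min\bigl(\E(Z_u-t)_+,\ \E(t-Z_u)_+\bigr)
$$
have sum $\Psi_{n+k}(t)-\Psi_n(t)$. For $u\in K_0A_j\setminus A_{j-1}$, the
corresponding number is at least $a\tau/(2J^2)$. So
$\tau|K_0A_j|\le\tau|A_{j-1}|+o(1)$ by \eqref{slow}, and
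$$
\mu_n(A_j^c)+\frac\tau p|KA_j|\le\Psi_n(\tau_{j-1})+\frac1J+o(1)
\le\Psi_n(\tau)+\frac2J+o(1).
$$
It remains to let $J\to\infty$.
\end{proof}

\subsection{Spreading of the walk}

The hypothesis \eqref{M} enters the proof of Theorem~\ref{main} only through the
following statement. It says that the information contained in a piece of the
walk is small compared with the size of the set over which the walk has already
spread.

\begin{proposition}\label{S}
Assume \eqref{M}. There are integers $0=k_0<k_1<\dots$ and finite sets
$F_i\subset G$ such that
\begin{equation}\label{sum}
\sum_{i\ge0}\Bigl(\delta_i+\sqrt{\ell_i\theta_{k_i}}\Bigr)<\infty,
\quad\mbox{where}\quad
\delta_i=\mu_{k_{i+1}-k_i}(F_i^c),\quad \ell_i=\log(2+|F_i|).
\end{equation}
In particular, $\theta_n\to0$, and so $N_n(\ve)\to\infty$ for $\ve<1$.
\end{proposition}

Condition \eqref{sum} is akin to the summability condition that governs the
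nonstandardness of $\{r_n\}$-adic and split-word filtrations \cite{V1,He,Ce}.

By Gromov's theorem, in the form given in \cite{DW}, a group that is not
virtually nilpotent has balls of cardinality at least $k^d/C_d$ for all radii
$k$ and every $d$. A virtually nilpotent group has growth $\asymp k^d$ for an
integer $d$, and it is virtually $\Z^d$ if $d\le2$.

Enumerate $\supp\mu$ in order of nonincreasing mass and call the number of an
element its {\it rank}. Let $a(r)$ be the total mass of the elements of rank
greater than $r$. Part 1) of the next lemma is Varopoulos's estimate. We prove
both parts by the method of Nash and of Coulhon and Saloff-Coste \cite{CS}.

\begin{lemma}\label{nash}
{\rm 1)} If the balls of $G$ have cardinality at least $k^d/C$ for all radii
$k$, then $\theta_n\le Cn^{-d/2}$.

{\rm 2)} Let $G$ be virtually $\Z^d$, let $\mu(e)>0$, and put $\beta=2/d$ and
$$
w_j=\max\bigl(1,\ \max_{0\le i\le j}2^{\beta i}a(2^i)\bigr).
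$$
There are positive integers $n_j\le C2^{\beta j}/w_j$ such that the sums
$k_j=\sum_{0\le i<j}n_i$ satisfy $\theta_{k_j}\le2^{-j}$.
\end{lemma}

\begin{proof}
Replacing $(G,\mu)$ by $(G_0,\mu_L)$, we may assume $\mu(e)>0$ in 1) as well.
Let $G$ act on $\ell^2(G)$ by left translations and put
$\mathcal E(f)=\sum_s\mu(s)\|sf-f\|_2^2$.

Let $f\ge0$ have norm $1$ and be supported on at most $v$ points. The function
$|g|_f=\|gf-f\|_2$ is symmetric and subadditive. Since
$\sum_g\langle gf,f\rangle=\|f\|_1^2\le v$, at most $2v$ elements satisfy
$|g|_f\le1$. Consequently,
\begin{equation}\label{ball}
|g|_f\le b\ \mbox{ on }B\quad\Longrightarrow\quad|B^{\lfloor1/b\rfloor}|\le2v .
\end{equation}
On a fixed finite symmetric generating set $S\ni e$ we have
$|s|_f^2\le C\mathcal E(f)$. Hence \eqref{ball} gives
$\mathcal E(f)\ge v^{-2/d}/C$.

In case 2), let $Z\cong\Z^d$ be a subgroup of finite index. We claim that every
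finite symmetric $B\supset S$ satisfies $|B^k|\ge k^d|B|/C$, with $C$
independent of $B$ and $k$. Choose $q\ge2$ such that $S^q$ contains a basis of
$Z$. The set $B'=B^q\cap Z$ has at least $|B|/[G:Z]$ elements. Choose
$z_1,\dots,z_d\in B'$ with the largest absolute value of the determinant. By
Cramer's rule, the elements of $B'$ have coordinates in $[-1,1]$ with respect to
$z_1,\dots,z_d$. So the sets $B'+3\sum_li_lz_l$, $0\le i_l\le t$, are disjoint.
They lie in $B^{q(3dt+1)}$, which proves the claim.

Let $1\le r\le v$ be an integer with $a(r)>0$. The elements with
$|g|_f^2\le2\mathcal E(f)/a(r)$ have total mass at least $1-a(r)/2$, so there
are more than $r$ of them. Apply \eqref{ball} and the claim to the set formed by
$r$ such elements, their inverses, and $S$. We obtain
$\mathcal E(f)\ge a(r)(r/v)^{2/d}/C$.

Set $\beta=2/d$ and $w_j=1$ in case 1). In both cases we have shown that
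$\mathcal E(f)\ge C^{-1}w_j2^{-\beta j}\|f\|_2^2$ for $f\ge0$ supported on at
most $2^{j+3}$ points. If $\theta_n>2^{-j-1}$, this applies to
$f=(\mu_n-\theta_n/4)_+$, for which $\|f\|_2^2\ge\theta_n/2$. Therefore
\begin{align*}
\theta_n-\theta_{n+1}
&=\frac12\sum_{s,s'}\mu(s)\mu(s')\|s\mu_n-s'\mu_n\|_2^2\\
&\ge\mu(e)\mathcal E(\mu_n)\ge\mu(e)\mathcal E(f)
\ge C^{-1}w_j2^{-\beta j}\theta_n .
\end{align*}
So $\theta_n$ falls from at most $2^{-j}$ to at most $2^{-j-1}$ within
$\lceil C2^{\beta j}/w_j\rceil$ steps. Since $w_j\le2^{\beta j}$, both
assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{S}]
Suppose first that the growth is at least cubic. Put $k_i=2^i-1$ and
$$
F_i=\{g:\ -\log\mu_{2^i}(g)\le(i+1)^22^iH(\mu)\}.
$$
Markov's inequality gives $\delta_i\le(i+1)^{-2}$, and Lemma~\ref{nash} gives
$\ell_i\theta_{k_i}\le C(i+1)^22^{-i/2}$. This proves \eqref{sum}.

Now let $G$ be virtually $\Z^d$ with $d\in\{1,2\}$, so that the exponent in
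\eqref{M} is $\beta=2/d$. Condition \eqref{M} passes from $\mu$ to $\mu_L$,
because $\mu_L(s_1\cdots s_L)\ge\prod\mu(s_i)$, and \eqref{sum} for $\mu_L$
implies \eqref{sum} for $\mu$. Hence we may assume $\mu(e)>0$ and take $n_j,k_j$
from Lemma~\ref{nash}. An element of rank $r$ has mass at most $1/r$, so
\eqref{M} yields $a(e^u)\le Cu^{-\beta}$.

Fix a transversal containing $e$ for the right cosets of $Z\cong\Z^d$. For $t$
in it, write $ts=z(t,s)t'$ with $z(t,s)\in Z$ and $t'$ in the transversal. Then
$$
s_1\cdots s_n=z(t_0,s_1)\cdots z(t_{n-1},s_n)\,t_n,\qquad t_0=e.
$$
Thus a product is determined by $t_n$ and the multiset of the pairs
$(t_{i-1},s_i)$.

Consider the words of length $n_j$ with at most $2^{3j/4}$ letters of rank
greater than $r=2^{\lceil3j/4\rceil}$. Since
$n_ja(r)\le C2^{\beta j/4}\le C2^{j/2}$, a random word violates this condition
with probability at most $C2^{-j/4}$. Let $F_j$ be the set of products of the
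words that satisfy in addition one of two restrictions, chosen according to $j$.

(i) No letter has rank greater than $4^j$. This fails with probability at most
$u_j=n_ja(4^j)$; note that $u_j\le C$. Specifying the multiplicities of the pairs
of rank at most $r$ and listing the other pairs, we get
$\ell_j\le C(j+1)2^{3j/4}$.

(ii) At most $w_j^{1/8}$ letters have rank greater than $4^j$, and no letter has
rank greater than $\exp(2^jw_j^{-1/4})$. This fails with probability at most
$u_jw_j^{-1/8}+Cw_j^{\beta/4-1}\le Cw_j^{-1/8}$. Listing the additional pairs
increases the previous bound on $\ell_j$ by at most $C2^jw_j^{-1/8}$.

With the better of the two choices, the $j$th term of \eqref{sum} is at most
$$
C\sqrt{j+1}\,2^{-j/8}+C\min(u_j,w_j^{-1/16}).
$$
To sum the second term, note that $a(4^j)\le w_{j+i}2^{-\beta(j+i)}$ for
$0\le i\le j$, whence $u_j\le C2^{-i}w_{j+i}/w_j$. The indices $j$ with
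$2^l\le w_j<2^{l+1}$ form an interval; if it is nonempty, let $j_l\le\infty$ be
its supremum. Taking $i=\min(j,j_l-j)$, we get $u_j\le C(2^{-j}+2^{-(j_l-j)})$
on this interval. Thus
$$
\sum_j\min(u_j,w_j^{-1/16})\le C+C\sum_{l\ge0}\sum_{i\ge0}
\min(2^{-i},2^{-l/16})<\infty ,
$$
which completes the proof.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(a)}]
Let $h<h''<\infty$ and take $\gamma$ from (A). Let $K_j$ be the ball of radius
$j$ in $G$, and put
\begin{equation}\label{alpha}
\alpha_j(y,s_1,s_2,\dots)=\bigl((\gamma(uy))_{u\in K_j},\,s_1,\dots,s_j\bigr).
\end{equation}
Given $\delta>0$, choose $j$ and $E$ by Lemma~\ref{approx}, and let $n\ge j$.

For a finite $A\subset G$, partition $X$ according to the values $\gamma(gy)$,
$g\in K_jA$. This partition has entropy at most $h''|K_jA|$. If $x$ and $x'$ lie
in one cell, the diagonal couplings $s=s'$ in \eqref{iter} give
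$$
\rho_n(x,x')\le\delta+\mu_n(A^c)+\mathcal P^n1_{E^c}(x)+\mathcal P^n1_{E^c}(x').
$$
Move the mass of each cell to one of its points at which $\mathcal P^n1_{E^c}$
does not exceed its mean over the cell. The resulting measure $\lambda$
satisfies $\kk_{\rho_n}(\lambda,m)\le3\delta+\mu_n(A^c)$ and
$H(\lambda)\le h''|K_jA|$. Since $\delta$ is arbitrary, Lemma~\ref{folner} yields
\begin{equation}\label{up}
\inf_\lambda\Bigl(\kk_{\rho_n}(\lambda,m)+\frac{\tau}{ph''}H(\lambda)\Bigr)
\le\Psi_n(\tau)+o(1)
\end{equation}
uniformly in $\tau>0$, the infimum being over discrete measures of finite
entropy. Letting $\tau\to0$, we see that \eqref{up} also holds for $\tau=0$, with
$\Psi_n(0)=0$.

Put $N=N_n(\ve')$, and consider the convex hull of the points
$(\kk_{\rho_n}(\lambda,m),H(\lambda))$ in the plane. Suppose that it misses the
quadrant $(-\infty,\ve)\times(-\infty,ph''N)$. Then a line separates the two
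sets. The line is not horizontal, since $H(\lambda)=0$ occurs. So for some
$\tau\ge0$ and all $\lambda$,
$$
\kk_{\rho_n}(\lambda,m)+\frac{\tau}{ph''}H(\lambda)\ge\ve+\tau N
\ge\Psi_n(\tau)+\ve-\ve' .
$$
For large $n$ this contradicts \eqref{up}. Hence a convex combination of three
of the points lies in the quadrant. The corresponding mixture of measures shows
that $H_\ve(\rho_n)\le ph''N+\log3$. Since $N\to\infty$, the assertion follows.
\end{proof}

\subsection{The lower bound: a branching random walk}

\begin{proposition}\label{low}
Assume \eqref{sum} and let $0<h'<h$. For every admissible metric $\rho$ there is
$c>0$ such that
\begin{equation}\label{down}
\frac1c\,\kk_{\rho_n}(\lambda,m)+\frac{\tau}{ph'}H(\lambda)\ge\Psi_n(\tau)-o(1)
\end{equation}
as $n\to\infty$, uniformly in $\tau>0$ and in the discrete measure $\lambda$.
Any prescribed $c\in(0,1)$ is attained by some admissible metric $\rho\le1$.
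\end{proposition}

\begin{proof}
{\it Step 1: constants.} Choose $h'<h_1<h$, and let $\eta\in(0,1/6)$ be any
number with $(1+\eta)h'\le(1-6\eta)h_1$. Take $\gamma$ from (B), let $\pi$ be
its distribution, and put $\iota=-\log\pi$. Since $H(\pi)>h_1$, there is $\chi>0$
with
\begin{equation}\label{chern}
\sum_a\pi(a)e^{\chi(h_1-\iota(a))}\le1 .
\end{equation}

Enlarging finitely many of the sets $F_i$, we may assume that
$\sum\delta_i\le\eta$. Put $b_{-1}=0$ and $b_0=1$. For $i\ge1$ let $b_i$ be the
least power of $2$ that is at least $\max(b_{i-1},\sqrt{\ell_i/\theta_{k_i}})$.
If $i\ge1$ and $b_i>b_{i-1}$, then $b_i<2\sqrt{\ell_i/\theta_{k_i}}$. Hence
\begin{equation}\label{two}
\sum_i\frac{\ell_i}{b_i}<\infty,\qquad\sum_i(b_i-b_{i-1})\theta_{k_i}<\infty .
\end{equation}
By dominated convergence,
$b_I\theta_{k_I}=\sum_{i\le I}(b_i-b_{i-1})\theta_{k_I}\to0$ as $I\to\infty$. Put
$$
C_1=\sum_i\frac{\ell_i}{b_i}+\Bigl(1+\frac1\chi\Bigr)\log2,\qquad
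\sigma=\frac{\eta h_1}{2C_1}.
$$
Again by dominated convergence, we can choose $k$ so large that
$$
V=\sum_i(b_i-b_{i-1})\theta_{k+k_i}\le\eta^2\sigma/p .
$$
Let $\kappa=\frac1p\sum_{0\le j<p}\mu_{k+j}$, and choose a finite set $K$ with
$\kappa(K)\ge1-\eta$. Define a finite partition of $X$ by
$\alpha(y,s_1,\dots)=(\gamma(uy))_{u\in K}$.

\smallskip
{\it Step 2: the initial pair.} Let $\lambda$ have finite entropy and atoms
$z_j$. Consider any coupling $(x,z_J)$ of $m$ and $\lambda$, and put
$\Delta=\E\rho_n(x,z_J)$. We define points $x'_j$, a set $E$, and numbers
$c_0,c_1$ in one of two ways.

If $\rho\ge1$ on all pairs from different cells of $\alpha$, put $x'_j=z_j$,
$E=X$, and $c_0=c_1=1$.

Otherwise, take $E$ and $c_0$ from the second part of Lemma~\ref{approx} with
$\delta=\eta/L$, and put $c_1=c_0/2$. Let $(x'_j)$ be a family of random points,
independent of $(x,J)$, in which $x'_j$ has the conditional law of $x$ given
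$J=j$. Then $(x'_J,J)$ has the same law as $(x,J)$. In particular, $x'_J$ has law
$m$, and $\E\rho_n(x,x'_J)\le2\Delta$.

In both cases put $x'=x'_J$, so that $\E\rho_n(x,x')/c_0\le\Delta/c_1$. Denote
the $Y$-coordinates of $x,x'$ by $y,y'$.

\smallskip
{\it Step 3: the tree.} Fix $r\ge1$, let $n>k_r$, and define $I$ by
$k_I<n\le k_{I+1}$. In the rest of the proof, $o(1)$ denotes a quantity that
tends to zero when first $n\to\infty$ and then $r\to\infty$, uniformly in $\tau$,
$\lambda$, and the coupling.

It suffices to consider $\tau\le\sigma/b_I$. Indeed, the left side of
\eqref{down} is nondecreasing in $\tau$, while $\Psi_n\le1$, and the inequality
$\min(t,\tau)\ge t-t^2/\tau$ gives
$\Psi_n(\sigma/b_I)\ge1-b_I\theta_{k_I}/\sigma\to1$. Let $M$ be the power of $2$
with
$$
\sigma/2<M\tau\le\sigma .
$$
Then $M\ge b_I$.

Form a rooted tree with $M/b_i$ vertices of level $i$, $0\le i\le I$. The
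vertices of level $I$ are the children of the root, and each vertex of level
$i\ge1$ has $b_i/b_{i-1}$ children. So there are $M$ leaves, and $b_i$ of them
descend from each vertex of level $i$. Place the root at height $n$ and level
$i$ at height $k_i$. The level of an edge is that of its lower end.

Put the pair $(x,x')$ at the root and move it down every edge, one unit of
height at a time. At height $j$, a pair $(z,z')$ is replaced by
$(s\cdot z,s'\cdot z')$, where $(s,s')$ is distributed according to the optimal
coupling in the definition \eqref{iter} of $\rho_j(z,z')$. We realize this as
follows. All letters $s$ are drawn in advance with law $\mu$, independently of
each other and of the variables of Step~2. Each $s'$ is then drawn from its
conditional law given $s$, using fresh randomness.

A vertex $v$ receives a pair $(x_v,x'_v)$ with $Y$-coordinates $W_vy$ and
$W'_vy'$, where $W_v$ and $W'_v$ are the products of the letters above $v$. Along
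any one branch, the letters $s'$ are also independent with law $\mu$, even
conditionally on all that has happened at greater heights. For each leaf $v$,
$$
\E\rho(x_v,x'_v)=\E\rho_n(x,x').
$$
Call an edge of level $i$ {\it regular} if the increment of $W'$ along it lies
in $F_i$. This has probability at least $1-\delta_i$. For $i=I$ the edges may be
shorter than $k_{I+1}-k_I$; in that case we replace $F_I$ by a translate of
$\mu_{n-k_I}$-measure at least $1-\delta_I$.

Next we thin the tree. {\it Retain} each vertex $w$ of level $r$, together with
its descendants, with probability $\min(1,\tau/\mu_{n-k_r}(W_w))$, using
independent uniform variables. Then
$$
\Prob(w\mbox{ is retained},\ W_w=g)=q(g),\qquad q=\min(\mu_{n-k_r},\tau).
$$
The total mass of $q$ is $Q=\Psi_{n-k_r}(\tau)$, and $Q=\Psi_n(\tau)-o(1)$ by
\eqref{slow}. The set $\mathcal L$ of retained leaves satisfies
$\E|\mathcal L|=MQ$.

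Let $\mathcal G$ be the set of leaves $v\in\mathcal L$ such that
$\alpha(x_v)=\alpha(x'_v)$ and all edges above $v$ are regular. We claim that
\begin{equation}\label{good}
\E|\mathcal G|/M\ge(1-3\eta)Q-\Delta/c_1-o(1).
\end{equation}
Let $w$ be the ancestor of level $r$ of a leaf $v$. The probability that $v$ is
retained and has an irregular edge above it is at most
$Q\sum_{i<r}\delta_i+\sum_{i\ge r}\delta_i\le\eta Q+o(1)$. If $E\ne X$, then
$x'_w$ has law $m$, and Lemma~\ref{equi} gives
$$
\Prob(v\in\mathcal L,\ x'_v\notin E)
=\E\bigl[1_{\{w\ {\rm retained}\}}\,\mathcal P^{k_r}1_{E^c}(x'_w)\bigr]
\le\eta Q+o(1).
$$
The same holds for $x_v$. Finally, if $x_v,x'_v\in E$ lie in different cells of
$\alpha$, then $\rho(x_v,x'_v)\ge c_0$, and this has probability at most
$\Delta/c_1$. These estimates prove \eqref{good}.

\smallskip
{\it Step 4: the leaves of $\mathcal G$ cover many group elements.} Put
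$$
U=\bigcup_{v\in\mathcal G}KW_v,\qquad
D(u)=\frac1M\sum_{v\in\mathcal L}\kappa(uW_v^{-1}).
$$
The $p$ functions $\mu_{k+j+k_r}*q$, $0\le j<p$, are bounded by $\tau$ and are
supported on different cosets of $G_0$. Hence
$\E D=\kappa*\mu_{k_r}*q\le\tau/p$.

To estimate the variance of $D$, note that the contributions of two leaves whose
only common ancestor is the root are independent. There are $M(b_i-b_{i-1})$
ordered pairs of leaves $v,v'$ whose lowest common ancestor has level $i$. Below
this ancestor the increments of $W_v$ and $W_{v'}$ are independent with law
$\mu_{k_i}$, so
$$
\sum_u\E\,\kappa(uW_v^{-1})\kappa(uW_{v'}^{-1})=\|\kappa*\mu_{k_i}\|_2^2
\le\theta_{k+k_i}.
$$
For $i\le r$ the two leaves are retained simultaneously, with probability $Q$,
and independently of these increments. Bounding each covariance by the mean of
the product and using \eqref{two}, we get
$$
\sum_u\Var D(u)\le\frac1M\Bigl(QV+\sum_{i>r}(b_i-b_{i-1})\theta_{k_i}\Bigr)
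=\frac{QV+o(1)}M .
$$

Each leaf of $\mathcal G$ contributes at least $(1-\eta)/M$ to
$\sum_{u\in U}D(u)$. On the other hand, the inequality $t\le a+t^2/(4a)$ with
$a=\eta\tau/p$ gives
$$
D(u)\le(1+\eta)\frac\tau p+\frac{p}{4\eta\tau}\bigl(D(u)-\E D(u)\bigr)^2 .
$$
Sum this over $u\in U$, extend the sum of the last term to all of $G$, and take
expectations. Since $M\tau>\sigma/2$, the last term contributes at most
$\eta Q+o(1)$. Together with \eqref{good}, this gives
\begin{equation}\label{cover}
(1+\eta)\frac\tau p\,\E|U|\ge(1-5\eta)Q-\Delta/c_1-o(1).
\end{equation}

\smallskip
{\it Step 5: the labels on $U$ have a short description.} Let $\mathcal W$ be the
$\sigma$-field generated by the letters $s$, the uniform variables used for
thinning, and the family $(x'_j)$. It determines $\mathcal L$ and all $W_v$, and
it is independent of $(x,J)$. Given $\mathcal W$, the labels $f(u)=\gamma(uy)$,
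$u\in G$, are therefore independent with law $\pi$.

Let $R$ be the following record. It contains the subset $\mathcal G$ of
$\mathcal L$. For each edge of level at least $r$, and each edge below a retained
vertex, it contains the increment of $W'$ if the edge is regular, and a blank
otherwise. Counting the possible records, we obtain
$$
H(R\mid\mathcal W)\le\E|\mathcal L|\Bigl(\log2+\sum_{i<r}\frac{\ell_i}{b_i}\Bigr)
+M\sum_{i\ge r}\frac{\ell_i}{b_i}.
$$
For $v\in\mathcal G$ the record determines $W'_v$, and
$f(uW_v)=\gamma(uW'_vy')$ for $u\in K$. Thus, given $\mathcal W$, the pair
$(J,R)$ determines the set $U$ and the restriction of $f$ to it. The conditional
probability of the observed value of $(J,R)$ is then at most
$\prod_{u\in U}\pi(f(u))$. Hence
$$
\E\sum_{u\in U}\iota(f(u))\le H(J,R\mid\mathcal W)\le H(\lambda)+H(R\mid\mathcal W).
$$

Given $\mathcal W$, the set $U$ belongs to a fixed family of at most
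$2^{|\mathcal L|}$ sets. By \eqref{chern}, the conditional mean of
$\exp\bigl(\chi\sum_{u\in U}(h_1-\iota(f(u)))\bigr)$ is at most
$2^{|\mathcal L|}$. Jensen's inequality gives
$$
\E\sum_{u\in U}\bigl(h_1-\iota(f(u))\bigr)\le\chi^{-1}\,\E|\mathcal L|\log2 .
$$
The last three displayed inequalities yield
\begin{equation}\label{info}
h_1\E|U|\le H(\lambda)+M\bigl(C_1Q+o(1)\bigr).
\end{equation}

\smallskip
{\it Step 6: conclusion.} By the choice of $\sigma$ we have
$(1+\eta)\tau MC_1/(ph_1)\le\eta$. So \eqref{cover} and \eqref{info} imply
$$
\frac\Delta{c_1}+\frac{(1+\eta)\tau}{ph_1}H(\lambda)\ge(1-6\eta)\Psi_n(\tau)-o(1).
$$
Divide by $1-6\eta$ and take the infimum over the couplings. Only the error term
depends on $r$, so we obtain \eqref{down} with $c=(1-6\eta)c_1$.

For the last assertion, choose $\eta$ so small that $1-6\eta$ exceeds the
prescribed constant. Let $\rho$ be the maximum of an admissible metric bounded
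by $1$ and the indicator of $\alpha(x)\ne\alpha(x')$. For this metric $c_1=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(b)}]
Let $N=N_n(\ve)$, and let $\tau$ be the $N$th largest mass of $\mu_n$. Then
$\Psi_n(\tau)>(N-1)\tau+\ve$ and $\tau\le\sqrt{\theta_n}\to0$. Take $c$ from
Proposition~\ref{low} and any $c'\in(0,c)$. If $\kk_{\rho_n}(\lambda,m)<c'\ve$,
then \eqref{down} gives
$$
\frac\tau{ph'}H(\lambda)\ge N\tau+(1-c'/c)\ve-o(1)\ge N\tau
$$
for large $n$. Thus $H_{c'\ve}(\rho_n)\ge ph'N$, and both assertions follow.
\end{proof}

\subsection{Estimates for convolution powers}

\begin{proof}[Proof of Theorem~\ref{nil}]
For every $a>0$, the ratio $c(a\ve,n)/c(\ve,n)$ does not depend on $n$ and tends
to $1$ as $\ve\to0$. So Theorem~\ref{main}(a), applied to a multiple of $\rho$,
gives $h_c(\Xi,\rho)\le v(\mu)h$ for all admissible semimetrics, and
Theorem~\ref{main}(b) gives the opposite inequality for metrics, provided that
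$0<v(\mu)<\infty$.

To check the latter, apply the Gaussian bounds of Hebisch and Saloff-Coste
\cite{HS} to the symmetric measure $\mu_2$, which generates $G_0$ and charges
$e$. In terms of the word length of $G_0$ they read
$$
C^{-1}n^{-d/2}e^{-C|g|^2/n}\le\mu_{2n}(g)\le Cn^{-d/2}e^{-|g|^2/(Cn)},
$$
the lower bound being valid for $|g|\le n/C$. Fix $r\ge1$ and let $n$ be large.
The ball of radius $r\sqrt n$ has cardinality comparable to $r^dn^{d/2}$, and its
complement has measure at most $Ce^{-r^2/C}$. Any set with fewer than half as
many elements as this ball has a complement of measure at least
$C^{-1}e^{-Cr^2}$. Hence, for small $\ve$ and large $n$, the ratio
$N_{2n}(\ve)/c(\ve,2n)$ lies between two positive constants independent of
$\ve$. Odd times are covered by monotonicity.

If $G=\Z^d$, the local limit theorem states that
$\mu_n(g)=p\,n^{-d/2}(\varphi_\Sigma(g/\sqrt n)+o(1))$ uniformly on the coset of
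$G_0$ that carries $\mu_n$, where $\varphi_\Sigma$ is the Gaussian density.
Therefore $pN_n(\ve)/n^{d/2}$ tends to the least volume of a set of Gaussian
measure $1-\ve$. This volume is $\omega_d\sqrt{\det\Sigma}\,r_\ve^d$, where a
standard Gaussian vector has norm greater than $r_\ve$ with probability $\ve$.
It remains to note that $r_\ve^2\sim2\log(1/\ve)$.
\end{proof}

For Theorem~\ref{other} we need two more lemmas. The first rests on Ottaviani's
maximal inequality.

\begin{lemma}\label{ott}
If $\mu$ is finitely supported and $0<\ve\le1/4$, then
$\log N_n(\ve)\asymp H(\mu_n)$.
\end{lemma}

\begin{proof}
Markov's inequality for $-\log\mu_n$ gives $\log N_n(\ve)\le H(\mu_n)/\ve$.

For the converse, choose a symmetric set $B$ that contains $e$ and $\supp\mu$
and satisfies $\mu_k(B)\ge3/4$ for all $k\le n$, with $|B|\le CnN_n(1/4)$. Let
$W_k=s_1\cdots s_k$ be the walk and $\zeta$ its first exit time from $B^2$. If
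$\zeta\le n$ and $W_\zeta^{-1}W_n\in B$, then $W_n\notin B$. Hence
$\frac34\Prob(\zeta\le n)\le\frac14$. Since $W_\zeta\in B^3$, the strong Markov
property gives $\Prob(W_n\notin B^{3j})\le3^{-j}$. The least $j$ with
$W_n\in B^{3j}$ thus has bounded mean and bounded entropy, and
$H(\mu_n)\le C+C\log|B|$. Finally,
$N_n(1/4)\ge9/(16\theta_n)\ge\sqrt n/C$ by the Cauchy--Schwarz inequality and
Lemma~\ref{nash}. So $\log|B|\le C\log N_n(1/4)$ for large $n$.
\end{proof}

Increments of entropy are known to control the variation of $\mu_n$ in space
\cite{EK,BDKY}. The second lemma is a counterpart for the variation in time.

\begin{lemma}\label{time}
If $\mu$ is symmetric and finitely supported, then for $0\le l<n$,
$$
\|\mu_{n+2}-\mu_n\|_1\le\frac{C}{n-l}\sqrt{H(\mu_n)-H(\mu_l)} .
$$
\end{lemma}

\begin{proof}
The operator $Pf(g)=\sum_s\mu(s)f(sg)$ is symmetric, and $P\mu_k=\mu_{k+1}$.
Write $\Cov_g(f,f')=P(ff')(g)-Pf(g)Pf'(g)$ and $\Var_gf=\Cov_g(f,f)$. Let
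$|\varphi|\le1$ and $\varphi_k=P^{n-k}\varphi$. For $l\le k<n$,
\begin{equation}\label{cov}
\sum_g\Cov_g(\mu_k,\varphi_k)
=\langle\mu_k,\varphi_k\rangle-\langle\mu_{k+1},\varphi_{k-1}\rangle
=\langle\mu_n-\mu_{n+2},\varphi\rangle .
\end{equation}
Further,
$$
\sum_g\mu_{k+1}(g)\Var_g\varphi_k
=\langle\mu_{k+2},\varphi_k^2\rangle-\langle\mu_{k+1},\varphi_{k-1}^2\rangle,
$$
and the sum of these quantities over $l\le k<n$ is at most $1$.

If $\mu_{k+1}(g)=0$, then $\Var_g\mu_k=0$. Otherwise the ratios
$t=\mu_k(sg)/\mu_{k+1}(g)$, $s\in\supp\mu$, are at most $1/\mu(s)$, so that
$(t-1)^2\le C(t\log t-t+1)$. Averaging over $s$ and summing over $g$ with weights
$\mu_{k+1}(g)$, we get
$$
\sum_{g\in\supp\mu_{k+1}}\frac{\Var_g\mu_k}{\mu_{k+1}(g)}
\le C\bigl(H(\mu_{k+1})-H(\mu_k)\bigr).
$$
Now sum \eqref{cov} over $k$, apply the Cauchy--Schwarz inequality in $(k,g)$,
and take the supremum over $\varphi$.
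\end{proof}

\begin{proof}[Proof of Theorem~\ref{other}]
By Theorem~\ref{main}, there is a constant $C$, depending on $\rho$, such that
for all small $\ve$ and large $n$,
\begin{equation}\label{sand}
C^{-1}N_n(C\ve)\le H_\ve(\rho_n)\le CN_n(\ve/C).
\end{equation}
The Shannon theorem for random walks \cite{KV} states that
$-\frac1n\log\mu_n(W_n)$ converges almost surely to the asymptotic entropy.
Hence $\frac1n\log N_n(\ve)$ converges to the same limit, and (a) follows.
Part (b) follows from \eqref{sand} and Lemma~\ref{ott}.

In (c), condition 1) implies 2) and 3), with the scaling $n^{d/2}$, by
\eqref{sand} and the proof of Theorem~\ref{nil}. Each of 2) and 3) implies that
$H_{\ve/2}(\rho_n)\asymp H_\ve(\rho_n)$ for all small $\ve$; in the case of 3),
compare $\rho$ with $2\rho$. Iterating this and using \eqref{sand}, we can fix
$\ve\le1/4$ and $C$ such that $N_n(\ve/2)\le CN_n(\ve)$ for all $n$.
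Consequently,
\begin{equation}\label{step}
\|\mu_{n'}-\mu_n\|_1\le\ve/2\quad\Longrightarrow\quad N_{n'}(\ve)\le CN_n(\ve).
\end{equation}

Put $\Delta_j=H(\mu_{2^{j+1}})-H(\mu_{2^{j-1}})$ for $j\ge1$. By
Lemma~\ref{time}, for $2^j\le n<2^{j+1}$ we have
$\|\mu_{n+2}-\mu_n\|_1\le C2^{-j}\sqrt{\Delta_j}$. This bound tends to zero, since
$\Delta_j\le C2^j$. So for large $j$ one can pass from time $2^j$ to time
$2^{j+1}$ by at most $C(1+\sqrt{\Delta_j})$ applications of \eqref{step}. Since
$\sum_{j<J}\Delta_j\le2H(\mu_{2^J})$, Lemma~\ref{ott} gives
$$
H(\mu_{2^J})\le C\log N_{2^J}(\ve)\le C\sum_{j<J}\bigl(1+\sqrt{\Delta_j}\bigr)
\le C\Bigl(J+\sqrt{J\,H(\mu_{2^J})}\Bigr).
$$
Thus $H(\mu_n)\le C\log n$ for large $n$, and
$\theta_n\ge e^{-H(\mu_n)}\ge n^{-C}$. By Lemma~\ref{nash} and Gromov's theorem,
$G$ is virtually nilpotent.
\end{proof}

\subsection{A walk with rare long jumps}

The last construction uses the mechanism of Vershik's lacunary isomorphism
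theorem \cite{V1}: a step with enough possible values can bring two
configurations into agreement on a large window.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $\gamma$ be the coordinate of $Y=\{0,1\}^G$ at $e$. We take
$\mu=\sum_{j\ge0}a_j\upsilon_j$, where $\upsilon_j$ is the uniform measure on a
finite symmetric set $B_j$, and $B_0$ generates $G$. A step drawn from
$\upsilon_j$ is said to have type $j$.

Suppose that $B_0,\dots,B_{j-1}$ have been chosen, and that their elements have
length at most $R$. Any symmetric probability measure $\mu'$ on their union
satisfies the Varopoulos--Carne bound $(\mu')^{*k}(g)\le2\exp(-|g|^2/(2kR^2))$
\cite{Ca}. By polynomial growth, there is $C_j$, independent of $\mu'$, such that
for $n\ge2$ and $k\le n$ a product of $k$ such steps has length at most
$C_j\sqrt{n\log n}$ with probability at least $1-1/n$.

For a large integer $n_j$, put $a_j=j/n_j$. Let $D_j$ be the ball of radius
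$j+C_j\sqrt{n_j\log n_j}$, and let $B_j$ be a symmetric set with
$4^{|D_j|}\le|B_j|\le2\cdot4^{|D_j|}$. For fixed $j$ we have
$|D_j|=O((n_j\log n_j)^{d/2})$. Hence we can take $n_j$ so large that
$$
a_jn_{j-1}\le4^{-j},\qquad n_j>n_{j-1},\qquad
a_j\log^\beta(|B_j|/a_j)\le2^{-j}\quad\mbox{for }0<\beta\le\frac2d-\frac1j,
$$
where $n_0=1$. Finally, put $a_0=1-\sum_{j\ge1}a_j$. Since $\mu\ge a_j/|B_j|$ on
$B_j$, the required moments are finite.

Consider the empirical distribution of the patterns $(\gamma(uby))_{u\in D_j}$,
$b\in B_j$. Each window $D_jb$ meets at most $|D_j|^2$ of these windows. So the
frequency of any given pattern has variance at most $|D_j|^22^{-|D_j|}/|B_j|$,
and the mean $\ell^1$-distance of the empirical distribution from the uniform
one is at most $\delta_j=|D_j|2^{-|D_j|/2}$.

Start two walks from independent points of law $m$ and couple them for $n_j$
steps, always using the same type in both. If the type is not $j$, use the same
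letter. If it is $j$, couple the two letters so as to maximize the probability
that after this step the two points have the same pattern on $D_j$. Each point
has law $m$ at every time, so the expected number of steps of type $j$ after
which the patterns differ is at most $n_ja_j\delta_j=j\delta_j\to0$.

With probability tending to $1$ as $j\to\infty$, the following also hold. No step
has type greater than $j$. Some step has type $j$, but none of the last $j$ steps
does. The product of the letters that follow the last step of type $j$ has
length at most $C_j\sqrt{n_j\log n_j}$. When all these events occur and the
patterns are matched, the two final points lie in the same cell of the partition
$\alpha_j$ from \eqref{alpha}.

By \eqref{iter}, $\iint\rho_{n_j}\,dm\,dm$ is at most the mean $\rho$-distance
between the final points. By the first part of Lemma~\ref{approx}, this tends to
zero for every admissible $\rho$. The sequence $\iint\rho_n\,dm\,dm$ is
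nonincreasing, as the product coupling in \eqref{iter} shows, so it tends to zero
as well. In particular, for large $n$ some delta measure lies at Kantorovich
distance less than $\ve$ from $m$.
\end{proof}

\end{document}
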